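# Low-Crossing Spanning Paths and Matchings in Arbitrary Set Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the construction of spanning paths and perfect matchings with low crossing number in a set system with $n$ points and $m$ ranges. For systems with dual shatter function $O(j^d)$, Csikós and Mustafa recently obtained crossing number $\tilde O(n^{1-1/d})$ in expected time $\tilde O(mn+n^2)$.

We remove the hypothesis and compete with the optimum of the given input. If the best spanning tree has crossing number $\kappa\ge1$, then for any $\varepsilon\in(0,1]$ we compute a spanning path with crossing number $O(\kappa/\varepsilon+\log mn)$. This takes time $\tilde O((m+n)n/\kappa+n^{1+\varepsilon})$ with a membership oracle, and time $\tilde O(N+n^{1+\varepsilon})$ with incidence lists of total size $N$. The number of oracle queries is optimal up to logarithmic factors.

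In time $\tilde O(mn+n^2)$ we find a spanning tree within a factor $1+\varepsilon$ of the optimum, up to an additive logarithm. We also approximate the best perfect matching within a polylogarithmic factor, and within a constant factor when its crossing number is polynomially large.

## 1 Introduction

Let $(X,\mathcal S)$ be a set system with $n$ *points* and $m$ *ranges*, where ranges may repeat. A range *crosses* a pair of points if it contains exactly one of them. For a multiset $F$ of pairs, let $\mathrm{cr}(S,F)$ be the number of its pairs crossed by $S$. The *crossing number* of $F$ is $\mathrm{cr}(F)=\max_{S\in\mathcal S}\mathrm{cr}(S,F)$.

We write $\kappa_T$ and $\kappa_M$ for the least crossing number of a spanning tree and of a perfect matching on $X$. If $n$ is odd, a perfect matching leaves one point single.

**Definition (dual shatter function).** The value $\pi^*_{\mathcal S}(j)$ is the largest number of nonempty cells in the Venn diagram of $j$ ranges.

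**Theorem A** ([Wel88, CW89, Hau95]). *If $\pi^*_{\mathcal S}(j)=O(j^d)$ for a constant $d>1$, then $\kappa_T=O(n^{1-1/d})$.*

Most algorithmic work aims at this worst-case bound. Csikós and Mustafa reached it in time $\tilde O(mn^{2/d}+n^{2+2/d})$ [CM21], and recently proved the following.

**Theorem B** ([CM26]). *If $\pi^*_{\mathcal S}(j)=O(j^d)$, then a perfect matching and a spanning path with crossing number $\tilde O(n^{1-1/d})$ can be computed in expected time $\tilde O(mn+n^2)$.*

Dreier and Kuske [DK26] obtain near-linear time when the primal shatter function is bounded as well. Their crossing number is optimal for $d=1$, and is $O(n^{1-1/d^2}\log^2n)$ in general (see [CM26]).

We add three remarks on the setting.

**Matchings vs paths vs trees.** Listing a spanning tree $T$ in preorder gives a spanning path with crossing number at most $2\,\mathrm{cr}(T)$. Every other edge of this path forms a perfect matching, so $\kappa_M\le2\kappa_T$. There is no converse: doubling every point makes $\kappa_M=0$ and leaves $\kappa_T$ unchanged.

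**Worst case vs optimum.** The shatter function can be a poor guide to the optimum. Adding all subsets of $n^{1/10}$ fixed points as ranges destroys any polynomial bound on $\pi^*_{\mathcal S}$, yet these ranges cross any path only $O(n^{1/10})$ times.

Computing the optimum is NP-hard [FLM08], and the known approximation algorithms solve a linear program. Har-Peled [HP09] obtained a logarithmic factor. Swap rounding [CVZ10] gives $(1+\varepsilon)\kappa_T+O(\varepsilon^{-2}\log m)$. Chekuri, Quanrud and Torres [CQT21] achieve this in time near-linear in the size of the program, which here can be $\Theta(mn^2)$.

**Input model.** In the *oracle model* of [CM26], a query "is $x\in S$?" takes constant time. In the *list model* of [DK26], each range is given as a list, and the input size is $N=n+m+\sum_S|S|$. We count arithmetic operations on reals.

## 2 Our Results

The notation $\tilde O$ hides powers of $\log mn$. All guarantees, including running times, hold with high probability, meaning $1-n^{-c}$ for any prescribed constant $c$. The user supplies a target $k\in[1,n]$ below which no further effort is wanted; $k=1$ asks for the optimum. The algorithms do not need to know $\kappa_T$ or $\kappa_M$.

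**Theorem 1.** *Let $(X,\mathcal S)$ be any set system, $\varepsilon\in(0,1]$, and $\kappa=\max\{k,\kappa_T\}$. One can compute a spanning path, and hence a perfect matching, with crossing number*
$$O(\kappa/\varepsilon+\log mn)$$
*in time $\tilde O\big((m+n)n/\kappa+n^{1+\varepsilon}\big)$ in the oracle model, and in time $\tilde O(N+n^{1+\varepsilon})$ in the list model.*

For fixed $\varepsilon$, the time of Theorem B suffices to get the leading constant right as well.

**Theorem 2.** *In the setting of Theorem 1, one can compute a spanning tree with crossing number at most $(1+\varepsilon)\kappa+O(\varepsilon^{-1}\log mn)$. The time is $\varepsilon^{-O(1)}\tilde O(mn/\kappa+n^2)$ in the oracle model and $\varepsilon^{-O(1)}\tilde O(N+n^2)$ in the list model.*

We can also compete with the best matching.

**Theorem 3.** *Let $(X,\mathcal S)$ be any set system, given by an oracle, and let $\kappa=\max\{k,\kappa_M\}$. One can compute a perfect matching with crossing number*

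*(a) $\tilde O(\kappa)$, in time $\tilde O((m+n)n/\kappa)$;*

*(b) $O_\varepsilon(\kappa+n^\varepsilon\log m)$, in time $\tilde O((m+n^{1+\varepsilon})n/\kappa)$, for every fixed $\varepsilon\in(0,1]$.*

All these algorithms make $\tilde O((m+n)n/\kappa)$ queries (for fixed $\varepsilon$ in Theorem 2), and never need more than $mn$. As a function of $m$, $n$ and $\kappa$, this is optimal up to logarithmic factors.

**Theorem 4.** *Let $n$ be even, $m\ge8$ and $1\le k\le n/100$. Suppose an algorithm returns, with probability at least $2/3$, a perfect matching with crossing number at most $k$ whenever $\kappa_T\le2$. Then it makes $\Omega(\min\{mn,(m+n)n/k\})$ queries in the worst case.*

Like Chazelle and Welzl, we add short edges one at a time and increase the weights of the ranges that cross them. However, we increase the weights so slowly that building a whole tree barely changes their sum. The greedy choices can then be compared with an optimal tree, measured with the weights at the *end* of the construction. Polylogarithmically many such trees are good on average, and swap rounding merges them into one.

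As in [CM26], short edges are found inside the cells of a Venn diagram of sampled ranges. A constant approximation factor needs about $n^\varepsilon$ diagrams, and two devices keep their cost additive. First, the diagrams are processed one after another, so a change of weights refines only one of them. Second, each diagram is initialised in time $\tilde O(n)$ using a slightly worse path computed earlier.

**Remarks.**

- If $\kappa\le n^{1-\delta}$ or $m\ge n^{1+\delta}$, choosing $\varepsilon=\delta$ absorbs the term $n^{1+\varepsilon}$ in the oracle model. Choosing $\varepsilon=1/\log n$ always absorbs it, at the price of a factor $O(\log n)$ in the crossing number.
- We do not obtain a constant factor in time $\tilde O(n)$ when the other terms are that small. For matchings, our factor is constant only when $\kappa_M\ge n^{\Omega(1)}\log m$.
- The additive logarithm in Theorem 1 comes only from rounding. Using the thin-tree algorithm of [OAI26] instead removes it, but gives only polynomial running time.

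### 2.1 Algorithmic Consequences

The table lists crossing numbers and running times, with $\varepsilon$ fixed and $d>1$.

| Input | Earlier result | This paper |
|---|---|---|
| Arbitrary, oracle | $(1+\varepsilon)\kappa_T+O(\log m)$ in $\tilde O(mn^2)$ [CQT21] | $(1+\varepsilon)\kappa_T+O(\log mn)$ in $\tilde O(mn+n^2)$ |
| Arbitrary, lists | as above | $O(\kappa_T+\log mn)$ in $\tilde O(N+n^{1+\varepsilon})$ |
| $\pi^*_{\mathcal S}(j)=O(j^d)$, oracle | $\tilde O(n^{1-1/d})$ in $\tilde O(mn+n^2)$ [CM26] | $O(n^{1-1/d}+\log m)$ in $\tilde O((m+n)n^{1/d})$ |
| Both shatter functions $O(j^d)$, lists | $\tilde O(n^{1-1/d^2})$ in $\tilde O(N)$ [DK26] | $\tilde O(n^{1-1/d})$ in $\tilde O(N)$ |

**Bounded dual shatter function.** The general results contain the following strengthening of Theorem B.

**Corollary 5.** *Let $\pi^*_{\mathcal S}(j)=O(j^d)$ with $d>1$. A spanning path and a perfect matching with crossing number $O(n^{1-1/d}+\log m)$ can be computed in time $\tilde O((m+n)n^{1/d})$, or from lists in time $\tilde O(N+n^{1+\varepsilon})$ for any fixed $\varepsilon>0$.*

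**Graph theory.** The *contiguity* of a graph is the least $c$ such that, in some vertex order, every closed neighbourhood is a union of at most $c$ intervals.

**Corollary 6.** *Given any graph with $n$ vertices, edge set $E$ and contiguity $c$, an order with $O(c/\varepsilon+\log n)$ intervals per neighbourhood can be computed in time $\tilde O(|E|+n^{1+\varepsilon})$. In particular, contiguity has an $O(\log n)$-approximation in near-linear time.*

**Combinatorial discrepancy.**

**Corollary 7.** *For any set system and $\kappa=\max\{k,\kappa_M\}$, a colouring with discrepancy $\tilde O(\sqrt\kappa)$ can be computed in time $\tilde O((m+n)n/\kappa)$.*

**Organisation.** Section 3 describes the algorithm for trees and paths, and Section 4 analyses it. Section 5 treats matchings. The Appendix proves the concentration lemma, Theorem 4 and the corollaries.

## 3 The Algorithm

We use several earlier ideas. Reweighting is due to Welzl and Chazelle [Wel88, CW89], and sampled weight updates appear in [KY14, CM21]. Comparing greedy steps with final weights is familiar from online routing [AAFPW97]. Sampling ranges to find close pairs is locality-sensitive hashing [IM98], which Har-Peled and Indyk [HI00] applied to crossing distances.

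**Parameters.** Let $C$ and $C'$ be large constants. For Theorem 1 take $\beta=1/100$ and $\alpha=C'/\varepsilon$. For Theorem 2 take $\beta=\varepsilon/C'\le1/100$ and $\alpha=1$. Put
$$\ell=C\ln(mn),\qquad\Lambda=\lceil\ell/\beta^2\rceil,\qquad\sigma=\frac{1+\beta}{1-\beta}.$$
For a guess $g\in[1,n]$ of the optimum, put
$$\eta=\frac{\beta}{\alpha g},\qquad p=\min\{1,\eta\ell/\beta^3\},\qquad\gamma=\eta/p.$$
Then $\gamma\le\beta$, and $\gamma=\beta^3/\ell$ unless $p=1$.

**Weights and pools.** Each range has a weight $w(S)$, and $W$ is the total weight. The *length* $\rho(e)$ of a pair $e$ is the weight of the ranges crossing it. Lengths satisfy the triangle inequality and never decrease.

A *pool at scale $r$* is a growing multiset of ranges. When it is created, each range $S$ receives a Poisson number of *copies* with mean $\Lambda w(S)/r$. Whenever $w(S)$ increases by $\Delta$, a further Poisson number of copies, with mean $\Lambda\Delta/r$, *arrives*. Let $D(e)$ be the number of copies crossing $e$.

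We store only the first $\lfloor\alpha\Lambda\rfloor+1$ copies of each range. This does not affect whether $D(e)\le\Lambda$ or whether $D(e)\le\alpha\Lambda$, and these are the only questions we ask about $D$.

> **Algorithm 1: Order$(k)$**
> 1. Set $g\leftarrow n$. Let $P=T$ be any spanning path.
> 2. While $g/(1+\beta)\ge k$:
>    - Set $g\leftarrow g/(1+\beta)$ and run Pack$(g,P)$. If it fails, leave the loop.
>    - Merge the returned trees into one tree $T$ by swap rounding.
>    - Let $P$ be the preorder path of $T$.
> 3. Return $T$ and $P$.

> **Algorithm 2: Pack$(g,P)$**
> 1. Set all weights to $1$.
> 2. For each *round* $i=1,\dots,\Lambda$:
>    - Set $F_i\leftarrow\emptyset$, $W_0\leftarrow W$ and $r\leftarrow\beta gW_0/n$.
>    - Until $F_i$ is a spanning tree, perform a *phase*: create a new pool at scale $r$, run Connect, and set $r\leftarrow(1+\beta)r$.
> 3. Return $F_1,\dots,F_\Lambda$.
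>
> **Add$(e)$**, called by Connect:
> 1. Insert $e$ into $F_i$.
> 2. *Boost* each range crossing $e$ independently with probability $p$, multiplying its weight by $1+\gamma$.
> 3. If $W>(1+\beta+15\beta^2)W_0$, then Pack *fails*. Otherwise update the pool.

Connect must meet two requirements.

- **(C1)** Each call Add$(e)$ joins two components of $F_i$, and $D(e)\le\alpha\Lambda$ at the time of the call.
- **(C2)** When Connect finishes, every pair $e$ with $D(e)\le\Lambda$ lies within one component of $F_i$.

**Connect by hashing (Theorem 1).** Define $q$ by $(1-q)^\Lambda=n^{-\varepsilon}$, and make $L=\lceil n^\varepsilon\ell\rceil$ *passes*, one after another. In a pass, each copy already in the pool, and each copy that arrives, is *selected* independently with probability $q$. The *cells* are those of the Venn diagram of the copies selected in this pass.

The pass visits the points in a fixed order. On visiting $x$, let $y$ be the first point of the current cell of $x$. If $x$ and $y$ lie in different components, call Add$(\{x,y\})$ and refine the cells by any newly selected copies.

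**Connect by scanning (Theorem 2).** For each $x$, let $y$ run along $P$ from $x$ to the end. Call Add$(\{x,y\})$ whenever $D(\{x,y\})\le\Lambda$ and the two points lie in different components.

## 4 Proof of Theorems 1 and 2

We assume that $n$ is large and $m\ge2$. We may assume $\ln m\le n$, since otherwise any output is acceptable. For the same reason we assume $\varepsilon\ge1/n$ in Theorem 2. In Theorem 1 we may assume $\varepsilon\ge1/\log n$. In the proofs, $\tilde O$ also hides powers of $\alpha$ and $1/\beta$.

We use the following standard inequality, which allows adaptive choices.

**Lemma 8.** *Let $Z_1,Z_2,\dots$ be random variables revealed in order. Suppose that, given the history before it, $Z_i$ is Poisson or is a sum of independent $[0,1]$-valued variables. Let $\mu_i$ be its conditional mean. For $\theta\in(0,1]$, with probability at least $1-2e^{-\ell}$, every $j$ satisfies*
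$$(1-\theta)\sum_{i\le j}\mu_i-\frac\ell\theta\ \le\ \sum_{i\le j}Z_i\ \le\ (1+\theta)\sum_{i\le j}\mu_i+\frac\ell\theta .$$

Each estimate below fails with probability $O(e^{-\ell})$ or at most $n^{-C'}$, and is used polynomially many times in $mn$ or in $n$, respectively. So with high probability all of them hold together, and we assume that they do. The analysis rests on four properties of Pack.

**Property 1.** *At all times in a phase of scale $r$, the pool has $\tilde O(n/g)$ copies, and every pair $e$ satisfies*
$$D(e)\le\alpha\Lambda\ \Rightarrow\ \rho(e)\le\alpha\sigma r,\qquad\qquad\rho(e)\le r/\sigma\ \Rightarrow\ D(e)\le\Lambda .$$

**Property 2.** *Both versions of Connect satisfy (C1) and (C2). Suppose that $\mathrm{cr}(P)=\tilde O(g)$. Apart from the boosts, a phase with hashing takes time $\tilde O(m+n^2/g+n^{1+\varepsilon})$ in the oracle model and $\tilde O(N+n^{1+\varepsilon})$ in the list model. With scanning, $n^{1+\varepsilon}$ is replaced by $n^2$. A phase makes $\tilde O(n^2/g)$ queries outside the boosts.*

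**Property 3.** *If $g\ge\kappa_T$, then Pack does not fail.*

**Property 4.** *Whether or not Pack fails, every range crosses at most $(1+O(\beta))\alpha g\Lambda$ of the edges added, counted over all rounds.*

For the merging step we use swap rounding [CVZ10], in the fast implementation of Ene and Nguyễn [EN19]; see also [CQT21].

**Theorem C.** *Given spanning trees $F_1,\dots,F_h$ on $n$ vertices, one can sample in time $\tilde O(hn)$ a spanning tree $T$ with the following property. For every edge set $A$, we have $\Pr[A\subseteq T]\le\prod_{e\in A}x_e$, where $x_e$ is the fraction of the $F_i$ that contain $e$.*

**Bounding the crossing number.** Suppose Pack succeeds with guess $g$, and let $\mu=\frac1\Lambda\sum_i\mathrm{cr}(S,F_i)$ for a range $S$. Expanding the product over the edges crossed by $S$, Theorem C gives
$$\mathbb E\,e^{\beta\,\mathrm{cr}(S,T)}\le\exp\big((e^\beta-1)\mu\big).$$
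By Markov's inequality, $\mathrm{cr}(S,T)\le(1+\beta)\mu+\ell/\beta$ except with probability $e^{-\ell}$. Property 4 now yields
$$\mathrm{cr}(T)\le(1+O(\beta))\alpha g+\ell/\beta.\tag{1}$$
This also holds for the initial value $g=n$.

By Property 3, the loop ends only when the next guess is below $k$ or below $\kappa_T$. So the last successful guess is at most $(1+\beta)\kappa$. Then (1) and $\mathrm{cr}(P)\le2\,\mathrm{cr}(T)$ give the crossing numbers in both theorems.

**Bounding the guesses.** When a guess $g$ is tried, (1) holds for the previous guess $(1+\beta)g$. Hence $\mathrm{cr}(P)=\tilde O(g)$, as Property 2 requires, and $\kappa_T=\tilde O(g)$. Since $g\ge k$, every guess tried satisfies $\kappa=\tilde O(g)$.

**Running time.** During a round we have $W\le2W_0$. By Property 1 and (C2), the round therefore ends at the latest with the first phase in which $r\ge2\sigma W_0$. So there are $\tilde O(1)$ guesses, rounds and phases in total. By Property 2 and Theorem C, it remains to bound the cost of the boosts. Note that $p=\tilde O(1/g)$.

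In the oracle model, we sample the ranges at rate $p$, using geometric skips, and test the sampled ones. Over the at most $\Lambda n$ calls to Add in one run of Pack, this costs $\tilde O(n+mn/g)$.

In the list model, we store for each point $x$ the sorted list of the $\deg(x)$ ranges containing it. For $e=\{x,y\}$, we sample the two lists at rate $p$ and boost the sampled ranges that cross $e$. If $\Delta(e)$ ranges cross $e$, then
$$\deg(x)+\deg(y)\le2\min\{\deg(x),\deg(y)\}+\Delta(e).$$
Root each forest and charge each edge to its child endpoint. This shows that the minima sum to at most $N$ per round. By Property 4, $p\sum_e\Delta(e)=\tilde O(m)$. So the boosts cost $\tilde O(N)$.

In both models, Lemma 8 turns these expected sample sizes into high-probability bounds. This proves Theorems 1 and 2. ∎

### 4.1 Proof of Property 1

Fix a phase and a pair $e$, and count all copies, stored or not. The initial value of $D(e)$ and its increments are conditionally Poisson. Their means add up to $\Lambda\rho(e)/r$. Since $\ell/\beta\le\beta\Lambda$, Lemma 8 gives, at all times,
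$$(1-\beta)\frac{\rho(e)}r-\beta\ \le\ \frac{D(e)}\Lambda\ \le\ (1+\beta)\frac{\rho(e)}r+\beta .$$
Both implications follow, using $\alpha+\beta\le\alpha(1+\beta)$ for the first.

The same argument bounds the total number of copies by $(1+\beta)\Lambda W/r+\beta\Lambda$. This is $\tilde O(n/g)$, because $W\le2W_0$ and $r\ge\beta gW_0/n$. ∎

### 4.2 Proof of Property 2

**Storing the pool.** For each stored copy of a range $S$, we compute the sorted list of its points and the edges of $P$ that it crosses. This takes time $O(n)$ with the oracle and $\tilde O(1+|S|)$ with lists. There are $\tilde O(n/g)$ copies, and $\tilde O(1)$ per range. So the total is $\tilde O(n^2/g)$ or $\tilde O(N)$, plus $O(m)$ to create the pool.

Each edge of $P$ keeps a list of the copies crossing it. These *edge lists* have total length
$$\tilde O(n/g)\cdot\mathrm{cr}(P)=\tilde O(n).\tag{2}$$

**Scanning.** Requirement (C1) holds by construction. Requirement (C2) holds because $D$ never decreases and every pair is inspected.

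While $y$ moves along $P$, we maintain the set of copies crossing $\{x,y\}$. Moving over an edge toggles the copies in its edge list. Copies that arrive after Add$(\{x,y\})$ all cross $\{x,y\}$ and are inserted into the set. By (2), each $x$ costs $\tilde O(n)$. Components are maintained by union–find.

**Correctness of hashing.** A pass maintains the invariant that *the visited points of any one cell lie in one component*. Refining cells preserves it. So does visiting $x$, since $y$ is either $x$ itself or an already visited point. Thus, at the end of a pass, each cell lies within one component.

Fix a pair $e$ and a pass. List the stored copies crossing $e$ in order of arrival. Whether a copy crosses $e$ is determined before its selection coin is tossed. Hence the coins of these copies are independent with bias $q$, even though arrivals depend on earlier coins. We extend the sequence with dummy coins at the end of the pass.

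If Add$(e)$ is called while $D(e)>\alpha\Lambda$, then the first $\lfloor\alpha\Lambda\rfloor+1$ coins all rejected. This has probability at most $(1-q)^{\alpha\Lambda}=n^{-C'}$, which proves (C1).

Given the earlier passes, the first $\Lambda$ coins all reject with probability $n^{-\varepsilon}$. So this happens in some pass, except with probability $(1-n^{-\varepsilon})^L\le e^{-\ell}$. If $D(e)\le\Lambda$ at the end of the phase, then the points of $e$ share a cell at the end of that pass. This proves (C2).

**Cost of hashing.** At the start of a pass, give each selected copy a random word of $\lceil2\ell\rceil$ bits. The *fingerprint* of $x$ is the XOR of the words of the selected copies that separate $x$ from the first point of $P$. Two points have equal fingerprints exactly when they share a cell, except with probability $e^{-\ell}$.

By (2), one walk along $P$ computes all fingerprints in time $\tilde O(n)$. Sorting then gives the cells as ordered linked lists. Over all passes, this costs $\tilde O(n^{1+\varepsilon})$.

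When a copy of $S$ arrives and is selected, we move the points of $S$, in order, from their cells to new cells. This takes time $O(1+|S|)$. *Each copy arrives during at most one pass*, so these refinements cost no more than storing the pool. ∎

### 4.3 Proof of Property 3

Fix a round. Let $e_1,\dots,e_s$ be the edges added until it finishes or fails, and let $\rho_j$ denote lengths just before $e_j$ is added. Let $\rho^*$ and $W^*$ denote lengths and total weight after the last boosts. Before the last addition, $W\le(1+2\beta)W_0$. Hence $W^*\le(1+\beta)(1+2\beta)W_0$.

Let $\tau_1\le\dots\le\tau_{n-1}$ be the $\rho^*$-lengths of the edges of an optimal spanning tree. Every range crosses at most $\kappa_T\le g$ of these edges, so
$$\sum_j\tau_j\le gW^*.$$

Suppose $e_j$ is added in a phase of scale $r$ other than the first. At the end of the previous phase, the forest had fewer than $j$ edges. Lengths never decrease, so by Property 1 and (C2) that forest connected every pair with $\rho^*$-length at most $r/((1+\beta)\sigma)$. A forest with fewer than $j$ edges cannot connect the endpoints of each of $j$ edges of a tree. Therefore $r<(1+\beta)\sigma\tau_j$.

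In the first phase, $r=\beta gW_0/n$. In either case, (C1) and Property 1 give
$$\rho_j(e_j)\le\alpha\sigma\Big(\frac{\beta gW_0}n+(1+\beta)\sigma\tau_j\Big).$$
Summing, and using $\beta\le1/100$, we get
$$\sum_j\rho_j(e_j)\le\alpha gW_0\,\sigma\big(\beta+\sigma(1+\beta)^2(1+2\beta)\big)\le(1+10\beta)\,\alpha gW_0 .$$

Adding $e_j$ increases $W$ by a sum of independent variables in $[0,2\gamma W_0]$, with total mean $p\gamma\rho_j(e_j)=\eta\rho_j(e_j)$. If $p=1$, the increase equals its mean. Otherwise $\gamma=\beta^3/\ell$, and we apply Lemma 8 with $\theta=\beta$ after dividing by $2\gamma W_0$. In both cases,
$$W^*-W_0\le(1+\beta)\eta\sum_j\rho_j(e_j)+2\beta^2W_0\le(\beta+14\beta^2)W_0 .$$
So the round does not fail. ∎

### 4.4 Proof of Property 4

Each round multiplies $W$ by at most $1+\beta+15\beta^2$. A failing addition contributes one more factor of at most $1+\beta$. Since $\ln m+\beta\le\ell\le\beta^2\Lambda$, we always have
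$$\ln W\le\ln m+\beta+\Lambda(\beta+15\beta^2)\le(1+16\beta)\beta\Lambda .$$

Let $S$ cross $c$ of the added edges and be boosted $a$ times. From $(1+\gamma)^a\le W$ and $\gamma\le\beta$, we get $\gamma a\le(1+O(\beta))\beta\Lambda$.

If $p=1$, then $\eta c=\gamma a$. Otherwise Lemma 8 gives $(1-\beta)pc\le a+\ell/\beta$, that is, $(1-\beta)\eta c\le\gamma a+\beta^2$. In both cases,
$$c\le(1+O(\beta))\,\beta\Lambda/\eta=(1+O(\beta))\,\alpha g\Lambda .\qquad∎$$

## 5 Proof of Theorem 3

We first compute many matchings that are good on average, and then round them. If $n$ is odd, we duplicate one point, which changes $\kappa_M$ by at most one, and finally discard the pair containing the duplicate.

We keep the conventions of Section 4 and the parameters of the hashing version. For part (a) we take $\varepsilon=1/\log n$. Two further known results are needed.

**Theorem D** ([GW95], implemented as in [CHLP01]). *Let $G$ be a connected graph with nonnegative edge lengths and an even number of vertices. In near-linear time, one can find a spanning forest whose components all have even size, of length at most three times the minimum for such a forest.*

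**Theorem E** ([RST14, Pen16]). *Let $H$ be a connected graph on $X$ with polynomially bounded capacities, and let $H(A)$ be the capacity of the cut $(A,X\setminus A)$. In near-linear time, with high probability, one can find a capacitated tree with leaf set $X$ such that*
$$H(A)\le\lambda(A)\le(\log n)^{O(1)}H(A)\quad\text{for all }A\subseteq X.$$
*Here $\lambda(A)$ is the least capacity of a set of tree edges separating $A$ from $X\setminus A$.*

### 5.1 Matchings that are good on average

Given a guess $g$, let $h$ be the least power of two with $h\ge\ell n/g$. Start with unit weights. For $t=1,\dots,h$, compute a perfect matching $M_t$ as described below. Then pick a uniformly random edge $e_t\in M_t$ and double the weight of every range crossing it. *Fail* as soon as $\ln W>c_0\alpha\ell$, where $c_0$ is a large absolute constant.

**Computing $M_t$.** Divide the run into *epochs*. An epoch that starts with total weight $W_0$ ends as soon as $W>2W_0$, so there are $\tilde O(1)$ epochs.

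In an epoch, use the scales $r=2^jgW_0/n$ for $j=0,1,\dots$, up to the first one with $r\ge2\sigma W_0$. For each scale, maintain a pool and $L$ independent selections from it at rate $q$, together with their cells. Each copy costs $n$ queries and $O(nL)$ time.

The argument of Section 4.1 and the coin argument of Section 4.2 apply to these pools. At all times, for every scale $r$:

- two points in a common cell have length at most $\alpha\sigma r$;
- two points with length at most $r/\sigma$ share a cell in at least one selection.

Build a graph $G$ as follows. In every cell at scale $r$, join the first point to all the others by edges of length $\alpha\sigma r$. The graph is connected and has $\tilde O(n^{1+\varepsilon})$ edges, each at least as long as its $\rho$-length. Using the least scale $r\ge\sigma\rho(e)$, we see that any pair $e$ is joined in $G$ by a path of length $O(\alpha)(\rho(e)+gW/n)$.

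An optimal matching has total $\rho$-length at most $\kappa_MW$. The union of the corresponding paths has even components. So Theorem D finds a forest with even components and length $O(\alpha)(\kappa_M+g)W$. Pairing consecutive points in the preorder of each tree gives a perfect matching $M_t$ with
$$\sum_{e\in M_t}\rho(e)=O(\alpha)(\kappa_M+g)W.\tag{3}$$

The whole run takes time $\tilde O((m+n^{1+\varepsilon})n/g)$ and makes $\tilde O((m+n)n/g)$ queries.

**No failure when $g\ge\kappa_M$.** Step $t$ multiplies $W$ by $1+Z_t$, where $Z_t=\rho(e_t)/W\in[0,1]$. By (3), its conditional mean is $O(\alpha g/n)$. Lemma 8 with $\theta=1$ gives
$$\ln W\le\ln m+O(\alpha gh/n)+\ell=O(\alpha\ell).$$
This is below the threshold if $c_0$ is large enough.

**The average crossing number.** If the run does not fail, every range $S$ is doubled $O(\alpha\ell)$ times. By Lemma 8 with $\theta=1/2$, it is doubled at least $\sum_t\mathrm{cr}(S,M_t)/n-2\ell$ times. Hence
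$$\frac1h\sum_t\mathrm{cr}(S,M_t)\le\mu\quad\text{for all }S,\qquad\text{where }\mu=O(\alpha g).\tag{4}$$

We try $g=n,n/2,\dots$ while $g\ge k$, stop at the first failure, and keep the last successful run. Its guess is at most $2\kappa$. Section 5.2 shows that (4) implies $\kappa_M=\tilde O(g)$. So every guess tried satisfies $\kappa=\tilde O(g)$, which gives the stated running times, provided that rounding takes time $\tilde O(hn)$.

### 5.2 Rounding for part (a)

This use of tree sparsifiers is due to Haqi and Oveis Gharan [HO26].

Let $H$ consist of all edges of the $M_t$, each with capacity $1/h$, and an arbitrary spanning path with capacity $1/n$ per edge. Then $H(A)\ge1$ for every set $A$ of odd size, and $H(S)\le\mu+1$ for every range $S$.

Root the tree of Theorem E and match its leaves bottom-up, passing at most one unmatched leaf from each node to its parent. The tree paths of the resulting matching $M$ are edge-disjoint. They use only edges with an odd number of leaves below them, and such edges have capacity at least $1$.

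A tree cut separating $S$ from $X\setminus S$ meets the path of every pair crossed by $S$. Hence $\mathrm{cr}(S,M)\le\lambda(S)=\tilde O(g)$. ∎

### 5.3 Rounding for part (b)

We cut alternating paths into short pieces, as in [AFK02, CVZ11]. Put $b=\lceil n^{\varepsilon/2}\rceil$ and $s=\log_2h=O(\log n)$. Suppose that $M_1,\dots,M_h$ are perfect matchings on a set $V$ and satisfy (4). Initially $V=X$.

**Merging two matchings.** Let $M$ and $M'$ be matchings on $V$, not necessarily perfect. Their symmetric difference consists of alternating paths and cycles. Delete at most $2|V|/b$ of its edges so that every remaining piece has at most $b$ edges. Keep the edges of $M\cap M'$, and in each piece independently keep either its $M$-edges or its $M'$-edges, with equal probability.

The result $M''$ is a matching. Its expected number of unmatched points exceeds the average for $M$ and $M'$ by at most $2|V|/b$. Each piece contributes at most $b$ to $\mathrm{cr}(S,M'')$, so Lemma 8 with $\theta=1/s$ gives
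$$\mathrm{cr}(S,M'')\le\Big(1+\frac1s\Big)\frac{\mathrm{cr}(S,M)+\mathrm{cr}(S,M')}2+bs\ell .$$

**Merging all of them.** Merge $M_1,\dots,M_h$ along a complete binary tree. This gives a matching $Q$ with $\mathrm{cr}(Q)\le3(\mu+bs^2\ell)$, which leaves at most $2s|V|/b$ points unmatched in expectation. Repeat $\lceil2\ell\rceil$ times and keep the largest $Q$. By Markov's inequality, its set $V'$ of unmatched points satisfies
$$|V'|\le4s|V|/b\le|V|\,n^{-\varepsilon/4}.$$

**Recursing.** For each $t$, the alternating paths of $Q\mathbin\triangle M_t$ pair up the points of $V'$. This defines a perfect matching $M_t'$ on $V'$. A range that crosses such a pair crosses an edge of its path, so
$$\mathrm{cr}(S,M_t')\le\mathrm{cr}(S,M_t)+\mathrm{cr}(S,Q).$$
We output $Q$ and continue on $V'$, with $\mu$ replaced by $4\mu+3bs^2\ell$.

After $\lfloor4/\varepsilon\rfloor+1$ steps no point remains. The union of the outputs is a perfect matching with crossing number
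$$2^{O(1/\varepsilon)}(\alpha g+bs^2\ell)=O_\varepsilon(\kappa+n^\varepsilon\log m).$$
Each step takes time $\tilde O(hn)$. This completes the proof of Theorem 3. ∎

## Appendix A. Proofs of Lemma 8 and Theorem 4

**Proof of Lemma 8.** For every real $z$, the conditional expectation of $e^{zZ_i}$ is at most $\exp((e^z-1)\mu_i)$. Hence
$$\exp\Big(z\sum_{i\le j}Z_i-(e^z-1)\sum_{i\le j}\mu_i\Big)$$
is a nonnegative supermartingale starting at $1$. By the maximal inequality, it ever exceeds $e^\ell$ with probability at most $e^{-\ell}$. Take $z=\pm\theta$ and use $e^z-1\le z+z^2$ for $|z|\le1$. ∎

**Proof of Theorem 4.** By Yao's principle, it suffices to consider deterministic algorithms on random inputs. In both distributions below the ranges are disjoint, so $\kappa_T\le2$.

*A hidden range.* Choose one range uniformly at random, and put each point into it independently with probability $10k/n$. Leave the other ranges empty.

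An algorithm making at most $mn/(100k)$ queries receives a positive answer with probability at most $1/10$. If all answers are negative, it outputs a fixed matching. The hidden range crosses a binomial number of edges of that matching, with mean at least $9k$. By Chebyshev's inequality, this number is at most $k$ with probability at most $9/64$. So the algorithm succeeds with probability less than $2/3$.

*Hidden colours.* Let $u=\min\{m,\lfloor n/(10k)\rfloor\}\ge8$. Colour the points independently and uniformly with $u$ colours. The colour classes are $u$ of the ranges, and the remaining ranges are empty. A matching with crossing number at most $k$ has at most $uk/2\le n/20$ bichromatic pairs, and hence at least $0.45n$ monochromatic pairs.

Suppose the algorithm makes at most $nu/100$ queries. Call a point *exposed* if it receives a positive answer or is queried at least $u/2$ times. At most $n/50$ points are queried that often. A query to a point that is not yet exposed is positive with probability at most $2/u$. So at most $n/25$ points are exposed in expectation.

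Given all the answers, the colours are independent, and each unexposed point has a uniform colour among at least $u/2$ values. Thus a pair containing an unexposed point is monochromatic with probability at most $2/u\le1/4$. The expected number of monochromatic pairs is at most $n/25+n/8$. By Markov's inequality, the algorithm succeeds with probability less than $1/2$.

Together, the two distributions give $\Omega(mn/k+n\min\{m,n/k\})$ queries, which implies the stated bound. ∎

## Appendix B. Proofs of Corollaries

**Corollary 5.** Apply Theorem 1 with $k=n^{1-1/d}$. By Theorem A, $\kappa=\Theta(n^{1-1/d})$. In the oracle model, take $\varepsilon=1/d$. The last row of the table follows by taking $\varepsilon=1/\log n$ in the list model. ∎

**Corollary 6.** The system of closed neighbourhoods has $m=n$ and $N=O(n+|E|)$. A union of $c$ intervals crosses at most $2c$ edges of the path, so $\kappa_T\le2c$. Conversely, a set crossing $z$ edges of a spanning path is a union of at most $z/2+1$ intervals. Apply Theorem 1 with $k=1$, taking $\varepsilon=1/\log n$ for the last statement. ∎

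**Corollary 7.** As in [MWW93], give the two points of each pair from Theorem 3(a) opposite signs, chosen independently at random. The sum over a range consists of $\tilde O(\kappa)$ independent signs, plus at most one term from a single point. Hoeffding's inequality and a union bound over the ranges give discrepancy $\tilde O(\sqrt\kappa)$. ∎
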